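\documentclass[10pt,twoside,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vr}{\varrho}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\numberwithin{equation}{section}

\begin{document}

\title[Compactly supported Pauli eigenfunctions]{Compactly supported eigenfunctions and failure of the limiting absorption principle for the Pauli equation with singular magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the electromagnetic Helmholtz equation with spin,
\[
(\nabla+iA(x))^{2}u-\sigma\cdot B(x)\,u+\lambda u=f(x),\qquad B=\curl A,
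\]
in $\R^3$. We construct real, compactly supported potentials $A$ for which the Pauli and Weyl--Dirac operators have smooth, compactly supported eigenfunctions at any prescribed countable set of energies. These potentials satisfy $A\in L^p$ for all $p<3$ and $B\in L^q$ for all $q<3/2$, and they miss the critical class only by a power of a logarithm. Thus the exponents in Wolff's unique continuation theorem are optimal even for these purely magnetic operators, the Sommerfeld condition does not give uniqueness, and the limiting absorption principle can fail at every energy. The proof resolves the singular circles of a meromorphic spinor into rows of zero modes of Loss--Yau type.
\end{abstract}

\maketitle

\section{Introduction}

A particle of spin $1/2$ in a magnetic field is described by the Pauli operator
\[
P_A=D_A^2=-\nabla_A^2+\sigma\cdot B,\qquad D_A=-i\sigma\cdot\nabla_A,\qquad \nabla_A=\nabla+iA,
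\]
acting in $L^2(\R^3;\C^2)$. Here $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices, $A:\R^3\to\R^3$ is the magnetic potential, $B=\curl A$ is the field and $D_A$ is the Weyl--Dirac operator. The tangential component of the field is
\[
B_\tau(x)=\frac{x}{|x|}\times B(x).
\]
Our subject is the equation
\begin{equation}\label{helm}
\nabla_A^2u-(\sigma\cdot B)u+\lambda u=f,\qquad \lambda>0,
\end{equation}
which is the electromagnetic Helmholtz equation with the Zeeman term as its potential.

All magnetic potentials in this paper are real and belong to $L^2_{loc}$. Then $D_A$ is symmetric on $C_0^\infty$, and $P_A$ denotes the nonnegative self-adjoint operator defined by the closure of the form $\|D_Au\|^2$. If $0\ne\psi\in C_0^\infty$ and
\begin{equation}\label{weyl}
D_A\psi=\kappa\psi,\qquad \kappa\in\R,
\end{equation}
then $\psi$ is an eigenfunction of $P_A$ with eigenvalue $\kappa^2$. It is also an eigenfunction of every self-adjoint extension of $D_A$.

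The limiting absorption method solves \eqref{helm} by replacing $\lambda$ with $\lambda+i\varepsilon$ and letting $\varepsilon\downarrow0$. It rests on a priori estimates and on a uniqueness theorem. To prove the latter, one shows that an outgoing solution of the homogeneous equation has compact support, and then appeals to unique continuation. This last step restricts the local singularities of the field.

In the scalar case the method was carried out by Agmon \cite{A} for short range perturbations, and by Ikebe and Saito \cite{IS} for regular long range electromagnetic potentials. Zubeldia \cite{Z} admitted a singularity at the origin. Her estimates involve only $B_\tau$, as in the work of Fanelli and Vega \cite{FV}. For unique continuation she relies on \cite{R}, which requires pointwise bounds on the whole field, and she asks whether control of $B_\tau$ is enough. For Pauli and Dirac operators, conditions on $B$ that exclude eigenvalues are given in \cite{CFK,HK}. Behind these results lies a basic question: how singular can a magnetic field be before uniqueness is lost?

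The benchmark on the positive side is due to Wolff \cite{W}, following Jerison and Kenig \cite{JK}. In dimension three, a solution of
\begin{equation}\label{wolff}
|\Delta u|\le V|u|+W|\nabla u|,\qquad V\in L^{3/2}_{loc},\quad W\in L^3_{loc},
\end{equation}
that vanishes on an open set vanishes identically. See \cite{LW} for small weak-type norms, and \cite{J,ELS} for Dirac operators. For general coefficients these exponents cannot be lowered, by the examples of Koch and Tataru \cite{KT}. Related examples are those of Kenig and Nadirashvili \cite{KN}, of Mandache \cite{M} in the plane, and of Cassano \cite{C} for strong unique continuation of Dirac operators with matrix potentials.

In such examples one designs the solution and recovers an unrestricted coefficient by division. This does not decide the question for a magnetic field. The Pauli operator is self-adjoint and nonnegative, and all of its coefficients come from a single real vector field. Equation \eqref{weyl} consists of four real equations for the three components of $A$, and it forces the conservation law
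\begin{equation}\label{cons}
\dv J[\psi]=0,\qquad J[\psi]=\langle\psi,\sigma\psi\rangle .
\end{equation}
Square integrable solutions with $\kappa=0$ were discovered by Loss and Yau \cite{LY}, and Elton \cite{E} found some with compactly supported $A$; see also \cite{FL}. These spinors have polynomial tails. To our knowledge, it was not known whether the spinor itself can have compact support when $A\in L^2_{loc}$.

We show that it can, up to the critical exponents. We first record that the tangential component is the only possible cause.

\begin{pro}\label{uniq}
Let $A\in L^2_{loc}\cap W^{1,1}_{loc}$, and suppose that $r\mapsto\operatorname{ess\,sup}_{|x|=r}|B_\tau|$ is locally integrable on $(0,\infty)$. Then every solution $\psi\in C_0^\infty$ of \eqref{weyl} is zero.
\end{pro}

To state the main result, put
\[
\omega(t)=\frac{t^3}{\log^{16}(e+t)},\qquad \cN(A)=\int\omega\big(|A|+|\nabla A|^{1/2}\big)\,dx .
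\]
If $A$ is supported in a fixed ball and $\cN(A)<\infty$, then $A\in L^p$ for all $p<3$ and $\nabla A\in L^q$ for all $q<3/2$. Each of these norms tends to zero with $\cN(A)$.

\begin{thm}\label{main}
Let $\Omega\subset\R^3$ be an open ball, $\kappa\in\R$ and $\gamma>0$. There exist a real potential $A\in W^{1,1}(\R^3;\R^3)$, compactly supported in $\Omega$, and a nonzero spinor $\psi\in C_0^\infty(\Omega;\C^2)$ such that
\[
\cN(A)<\gamma,\qquad D_A\psi=\kappa\psi .
\]
The support of $\psi$ is a solid torus, and $A$ is smooth off the boundary of this torus.
\end{thm}

Such a $\psi$ satisfies every radiation condition, so uniqueness for \eqref{helm} fails at $\lambda=\kappa^2$. In fact the resolvent can behave as badly as self-adjointness permits.

\begin{thm}\label{lap}
Let $\Omega$ be an open ball, $\gamma>0$, and let $\Lambda\subset[0,\infty)$ be countable. There is a real $A\in W^{1,1}(\R^3;\R^3)$, compactly supported in $\Omega$ and with $\cN(A)<\gamma$, such that every $\lambda\in\Lambda$ is an eigenvalue of $P_A$ with infinitely many independent eigenfunctions in $C_0^\infty(\Omega;\C^2)$.

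If $\Lambda$ is dense, then
\begin{equation}\label{worst}
\big\|1_\Omega(P_A-\lambda\mp i\varepsilon)^{-1}1_\Omega\big\|_{L^2\to L^2}=\frac1\varepsilon
\qquad\text{for all }\lambda\ge0,\ \varepsilon>0 .
\end{equation}
In this case, for every $\lambda\geq0$ there is $f\in L^2(\Omega)$ for which $(P_A-\lambda-i\varepsilon)^{-1}f$ is unbounded in $L^2(\Omega)$ as $\varepsilon\downarrow0$.
\end{thm}

\begin{remark}
The logarithm cannot be removed. If $A\in L^3$ and $\nabla A\in L^{3/2}$, a smooth solution of \eqref{weyl} satisfies \eqref{wolff} with $W=2|A|$ and $V=C|\nabla A|+|A|^2+\kappa^2$. Wolff's argument applies equally to $\C^2$-valued functions and excludes compact support. So $3$ and $3/2$ are the exact thresholds for $A$ and $B$. This observation is not used in the proofs.
\end{remark}

\begin{remark}
Pairs of constant multiples of $\psi$ give compactly supported eigenfunctions of the Dirac operator of mass $m$ at the energies $\pm\sqrt{m^2+\kappa^2}$. Repeating $A$ periodically gives a periodic Pauli operator, with zero flux, that has flat bands at all energies in $\Lambda$.
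\end{remark}

\begin{remark}
Three questions are left open. The power $16$ is not optimal, and we do not determine the best one. We do not treat large potentials in weak $L^3$. Finally, the construction needs spin. For the scalar operator $\nabla_A^2$, Kato's inequality rules out the point poles used below, and we do not decide whether unique continuation holds for every $A\in L^2_{loc}(\R^3)$.
\end{remark}

The idea of producing fast decay from poles that accumulate at the boundary, and of smoothing them at tiny scales, comes from \cite{KT}; compare \cite{KN,M}. The recovery of $A$ from a conserved current, and the radial ansatz used at each pole, come from \cite{LY,E}. The new point is to arrange the poles and smooth them while keeping \eqref{cons} exact. The proof has four steps.
\begin{itemize}
\item[1.] The spinor $(1/z,0)$ has a line of poles. Smoothing it directly at scale $s$ costs $s^{2-p}$ in $\int|A|^p$, which is small only for $p<2$. We replace the line by a periodic row of point poles, each of which costs $s^{3-p}$.
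\item[2.] On a solid torus we build, from a meromorphic function, a solution with infinitely many singular circles that decays rapidly at the boundary.
\item[3.] We bend the row of Step 1 around each circle, by a pointwise map that preserves \eqref{cons}.
\item[4.] We sum the costs and rescale.
\end{itemize}

\vspace{0.1cm}
{\bf Notation.} The product $\langle\cdot,\cdot\rangle$ on $\C^2$ is antilinear in the first variable, and $D=D_0$. For $\psi=(\alpha,\beta)$ we have $J_1+iJ_2=2\bar\alpha\beta$ and $J_3=|\alpha|^2-|\beta|^2$. Where $\psi\neq0$ we set
\[
\cA[\psi]=-\frac{\Re\langle\sigma\psi,D\psi\rangle}{|\psi|^2}\in\R^3 .
\]
We fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. The positive constants $C,c$ and those implicit in $\lesssim,\approx$ do not depend on the parameters $\delta,n,j$ below, nor on $\kappa\in[-1,1]$.

\section{Proof of Theorems \ref{main} and \ref{lap}}

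By Lemma \ref{LYlem}, a smooth nowhere vanishing spinor satisfying \eqref{cons} solves \eqref{weyl} with
\begin{equation}\label{Adef}
A=\cA[\psi]+\kappa\,\frac{J[\psi]}{|\psi|^2}.
\end{equation}
It therefore suffices to construct the spinor and to estimate \eqref{Adef}.

\subsection{Resolving a line of poles}

In this subsection $y\in\R^3$, $z=y_1+iy_2$, $\vr=|z|$, $r=|y|$, and $e_\vr,e_\theta,e_3$ is the cylindrical frame.

\begin{pro}\label{model}
Let $\delta>0$ be small and $R=\log(1/\delta)$. There is a smooth, nowhere vanishing $\Psi=\Psi_\delta:\R^3\to\C^2$, periodic in $y_3$ with period $1$, such that $\dv J[\Psi]=0$ and the following hold.
\begin{itemize}
\item[(a)] $\Psi=(1/z,0)$ for $\vr\ge R+1$.
\item[(b)] $\vr|\nabla\Psi|+\vr^2|\nabla^2\Psi|\lesssim|\Psi|$ everywhere.
\item[(c)] On the balls $|y-ke_3|\le2\delta$, $k\in\mathbb Z$, we have $|\cA[\Psi]|\lesssim\delta^{-1}$ and $|\nabla\cA[\Psi]|\lesssim\delta^{-2}$. Outside these balls, $|\cA[\Psi]|+|\nabla\cA[\Psi]|\lesssim\delta$.
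\item[(d)] For $\vr\le R+1$ we have $|\Psi|\ge\delta$ and $|\partial^\nu\Psi|\le C_\nu\delta^{-C_\nu}$ for every multi-index $\nu$.
\end{itemize}
\end{pro}

\begin{proof}
Call a vector field \emph{meridional} if it has the form $X_\vr e_\vr+X_3e_3$, and \emph{azimuthal} if it has the form $Y_\theta e_\theta$, with coefficients depending only on $(\vr,y_3)$. The curl of an azimuthal field is meridional. We identify a vector $X$ with the quaternion $X_3+X_1\mathbf i+X_2\mathbf j$, so that
\begin{equation}\label{square}
X^2=2X_3X-|X|^2e_3 .
\end{equation}
At each point, meridional fields multiply like the complex numbers $X_3+iX_\vr$. Hence products, inverses and principal roots $(1+X)^{1/2}$, $|X|<1$, of meridional fields are meridional. These operations are real analytic on the quaternions, so they preserve smoothness, also across the axis.

We look for $\Psi$ in the form
\begin{equation}\label{ansatz}
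\Psi=(ia+\sigma\cdot E)\binom01=\binom{E_1-iE_2}{ia-E_3},
\end{equation}
with $E$ meridional and $a=a(\vr,y_3)$ real. By Lemma \ref{merid}, the conservation law becomes
\begin{equation}\label{cons2}
\dv(E^2+a^2e_3)=0 .
\end{equation}
The building blocks are
\[
E^0=\frac12\sum_{k\in\mathbb Z}\frac{y-ke_3}{|y-ke_3|^3},\qquad
E^p=\frac{y}{2r^3},\qquad E^\infty=\frac{e_\vr}{\vr}.
\]
Off their singularities these fields are free of divergence and curl, so their squares are divergence free by Lemma \ref{merid}. The difference $E^0-E^p$ is smooth and odd in $r<1$, hence $O(r)$. Directly from the series,
\begin{equation}\label{lower}
|E^0|\ge\frac1{4r^2}\ \ (r\le\tfrac14),\qquad E^0_\vr\ge c\vr\ \ (\vr\le2),\qquad E^0_\vr\ge \frac c\vr\ \ (\vr\ge1).
\end{equation}
Poisson summation gives $E^0=E^\infty-2\nabla\sum_{k\ge1}K_0(2\pi k\vr)\cos(2\pi ky_3)$, where $K_0$ is the modified Bessel function. Thus
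\begin{equation}\label{expo}
|\partial^\nu(E^0-E^\infty)|\le C_\nu e^{-\pi\vr},\qquad \vr\ge1 .
\end{equation}
We take $E=E^0$ except in the three regions described next. The first two modifications are repeated periodically at every pole $ke_3$.

\smallskip
\emph{The shell $\delta\le r\le2\delta$.} The field $X=(E^0)^2-(E^p)^2$ is meridional and divergence free in $0<r<1/2$, with $|\partial^\nu X|\le C_\nu r^{-1-|\nu|}$. Set
\[
Y(y)=\int_0^1sX(sy)\times y\,ds .
\]
This field is azimuthal and $|\partial^\nu Y|\le C_\nu r^{-|\nu|}$. Also $\curl Y=X$, because the curl of the integrand is $\frac{d}{ds}(s^2X(sy))$. Put
\[
X_\delta=\curl\big(\chi(r/\delta)Y\big),\qquad E=E^p\big(1+(E^p)^{-2}X_\delta\big)^{1/2}.
\]
The root is defined, since $(E^p)^{-2}X_\delta=O(r^3)$. The field $E^2=(E^p)^2+X_\delta$ is divergence free. Moreover $E$ joins smoothly with $E^p$ at $r=\delta$ and with $E^0$ at $r=2\delta$. In the shell, $|E|\approx\delta^{-2}$ and $|\partial^\nu E|\le C_\nu\delta^{-2-|\nu|}$.

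\smallskip
\emph{The core $r\le\delta$.} Let $a_0(r)=C_0e^{-1/(1-r^2)}$ for $r<1$ and $a_0(r)=0$ for $r\ge1$, with $C_0>0$ fixed by $\int_0^1s^3a_0(s)^2ds=1/16$. Define
\[
m(r)=4\int_0^1s^3a_0(sr)^2\,ds,\qquad b(r)=\Big(-\frac{m'(r)}{4r}\Big)^{1/2}.
\]
As a function of $r^2\in[0,\infty)$, $m$ is smooth and positive, with strictly negative derivative. So $b$ is a smooth positive function of $r^2$. From $(r^4m)'=4r^3a_0^2$ we get $m=a_0^2+r^2b^2$. For $r\ge1$ we have $m=1/(4r^4)$ and $b=1/(2r^3)$. By \eqref{square},
\[
\dv\big((by)^2+a_0^2e_3\big)=\dv\big((a_0^2-r^2b^2)e_3+2b^2y_3y\big)=y_3\Big(\frac{m'}r+4b^2\Big)=0 .
\]
In the core we set
\[
E=\delta^{-3}b(r/\delta)\,y,\qquad a_1=\delta^{-2}a_0(r/\delta),
\]
and outside the cores we set $a_1=0$. This $E$ joins smoothly with $E^p$ at $r=\delta$.

\smallskip
\emph{The far region $\vr\ge R$.} For $\vr\geq1$, the field $X^\infty=(E^0)^2-(E^\infty)^2$ is meridional, periodic and divergence free. It is the curl of
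\[
Y^\infty=-\frac1\vr\Big(\int_\vr^\infty sX_3^\infty(s,y_3)\,ds\Big)e_\theta .
\]
By \eqref{expo}, all derivatives of $Y^\infty$ are $O(e^{-\pi\vr})$. Put
\[
X^\infty_\delta=\curl\big((1-\chi(\vr-R+1))Y^\infty\big),\qquad E=E^\infty\big(1+(E^\infty)^{-2}X_\delta^\infty\big)^{1/2}.
\]
Again $E^2$ is divergence free. The field $E$ joins smoothly with $E^0$ at $\vr=R$ and equals $E^\infty$ for $\vr\ge R+1$. In between, all derivatives of $E-E^\infty$ are $O(Re^{-\pi R})$.

\smallskip
We now have a smooth periodic pair $(E,a_1)$ satisfying \eqref{cons2}. Both $E$ and $a_1$ vanish at the midpoints between the poles. To remove these zeros, take
\[
a=\big(a_1^2+\delta^2(1-\chi(\vr))^2\big)^{1/2}.
\]
This function is smooth, since $a\ge\delta$ for $\vr\le1$ and $a=\delta(1-\chi(\vr))$ for $\vr>\delta$. The term added to $a_1^2$ depends only on $\vr$, so $(E,a)$ still satisfies \eqref{cons2}. Define $\Psi$ by \eqref{ansatz}. Then $|\Psi|^2=a^2+|E|^2$, which is at least $\delta^2$ for $\vr\le1$ and is $\approx\vr^{-2}$ for $\vr\ge1$. Properties (a) and (d) follow.

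For $r\le1/4$ we have
\begin{equation}\label{near}
|\Psi|\approx(r+\delta)^{-2},\qquad|\nabla^k\Psi|\lesssim(r+\delta)^{-2-k},\quad k=1,2 .
\end{equation}
For the second derivatives of $a$ in the core, we use here that $F=(a_0^2+\delta^6)^{1/2}$ satisfies
\[
|\nabla^2F|\lesssim|\nabla^2a_0|+|\nabla a_0|^2/a_0\lesssim1 .
\]
At points with $\vr\le2$ and at distance at least $1/4$ from the poles, $\nabla\Psi$ and $\nabla^2\Psi$ are bounded, and $|\Psi|\ge c\vr$ by \eqref{lower}. For $\vr\ge2$ we have $|\nabla^k\Psi|\lesssim\vr^{-1-k}$. These bounds prove (b).

The first part of (c) follows from \eqref{near}. Outside the balls, Lemma \ref{merid} shows that $D\Psi=0$ except in two regions. In $1\le\vr\le2$, $D\Psi$ is $O(\delta)$ in $C^1$ and $|\Psi|\approx1$. In $R\le\vr\le R+1$, $D\Psi$ is $O(Re^{-\pi R})$ in $C^1$ and $|\Psi|\approx1/R$. Since $R^2e^{-\pi R}\lesssim\delta$, (c) follows.
\end{proof}

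\subsection{A meromorphic spinor on a solid torus}

Let $(\rho,\varphi,x_3)$ be cylindrical coordinates for $x\in\R^3$, and put
\[
\zeta=x_3+i(\rho-2),\qquad \cT=\{|\zeta|<1\},\qquad (e_1',e_2',e_3')=(e_3,e_\rho,e_\varphi).
\]
Choose a constant $U_0\in SU(2)$ with $U_0^*(\sigma_3,\sigma_1,\sigma_2)U_0=(\sigma_1,\sigma_2,\sigma_3)$. Then $U=\operatorname{diag}(1,e^{i\varphi})U_0$ is single valued, and $U^*(\sigma\cdot e_k')U=\sigma_k$. For $\psi=Uv$ we obtain $J[\psi]=\sum_k J_k[v]e_k'$ and
\[
U^*D\psi=D'v+\rho^{-1}Mv,\qquad D'=-i\big(\sigma_1\partial_{x_3}+\sigma_2\partial_\rho+\sigma_3\rho^{-1}\partial_\varphi\big),
\]
where $M$ is a constant matrix. The components of \eqref{Adef} in the frame $(e_k')$ are therefore
\begin{equation}\label{Aframe}
A_k=-\frac{\Re\langle\sigma_kv,D'v\rangle}{|v|^2}+F_k(\rho,v).
\end{equation}
Here $F_k$ is smooth for $\rho>0$ and $v\ne0$, and is affine in $\kappa$. Both terms are unchanged when $v$ is multiplied by a nonzero complex constant.

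Suppose that $v=(v_1,0)$ with $v_1\neq0$ independent of $\varphi$. Then $J[\psi]=|v_1|^2e_\varphi$ is divergence free, and $D'v=(0,-2i\partial_{\bar\zeta}v_1)$. Hence, with
\[
A^0=\sum_kF_k(\rho,(1,0))\,e_k',
\]
the frame components of $A-A^0$ are fixed real-linear functions of $\partial_{\bar\zeta}v_1/v_1$. In particular $A=A^0$ wherever $v_1$ is holomorphic.

Fix a large integer $n_0$. For $n\ge n_0$ let $t_n=1-2^{-n}$ and $N_n=4^n$, and define
\begin{equation}\label{gdef}
g(\zeta)=\prod_{n\ge n_0}\frac1{1-(\zeta/t_n)^{N_n}} .
\end{equation}
This function is meromorphic in the unit disc and has no zeros. It has $N_n$ simple poles on each circle $|\zeta|=t_n$; we call them the poles of level $n$. Let
\[
S_n=\big\{\tfrac58\,2^{-n}\le1-|\zeta|\le\tfrac74\,2^{-n}\big\},\qquad\eta_n=2^{-12n}.
\]
Consecutive annuli $S_n$ and $S_{n+1}$ overlap in a band of width $2^{-n-2}$. The discs of radius $2\eta_n$ about the poles of level $n$ lie in $S_n$, and all these discs, over all levels, are disjoint.

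\begin{lem}\label{glem}
At points of $S_n$ whose distance to the poles is at least $\eta_n/4$, we have $|g|\lesssim\eta_n^{-1}e^{-2^n/16}$. If $\zeta_j$ is a pole of level $n$, then for $|\zeta-\zeta_j|\le2\eta_n$
\[
g=\frac{c_j}{\zeta-\zeta_j}\,e^{G_j(\zeta)},
\]
where $0<|c_j|\lesssim e^{-2^n/16}$ and $G_j$ is holomorphic, with $G_j(\zeta_j)=0$ and $|G_j'|\lesssim N_n$.
\end{lem}

\begin{proof}
Let $\zeta\in S_n$. If $k>n$, then $t_k-|\zeta|\ge2^{-n}/8$, so $|\zeta/t_k|^{N_k}\le e^{-2^k/4}$. If $n_0\le k<n$, then $|\zeta|-t_k\ge2^{-k}/8$, so $|t_k/\zeta|^{N_k}\le e^{-2^k/8}$. Let $g_n$ be the product \eqref{gdef} without its $n$-th factor. Using the factor $k=n-1$ to obtain decay, we find
\[
|g_n|\lesssim e^{-2^n/16},\qquad|g_n'/g_n|\lesssim1+\sum_{k<n}N_k\lesssim N_n\qquad\text{on }S_n .
\]
For the remaining factor, $|1-(\zeta/t_n)^{N_n}|\gtrsim\min(1,N_nd)$, where $d$ is the distance to the poles of level $n$. This gives the first claim.

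Near $\zeta_j$, write $w=\zeta/\zeta_j-1$. Then $1-(\zeta/t_n)^{N_n}=-N_nw\,H(w)$, with $H(0)=1$ and $|H'|\lesssim N_n$ for $|w|\le1/N_n$. Since $N_n\eta_n$ is small, the second claim follows with $c_j=-\zeta_jg_n(\zeta_j)/N_n$.
\end{proof}

\subsection{Resolving the singular circles}

The spinor $U(g,0)$ solves \eqref{weyl} with $A=A^0$, but it is singular on the circles $\{\zeta=\zeta_j\}$. To bend $\Psi_\delta$ around them we use the following map.

\begin{lem}\label{Tlem}
There is a map $T_\ell w\in\C^2\setminus\{0\}$, smooth in $\ell\in[1/2,2]$ and $w\in\C^2\setminus\{0\}$ and homogeneous of degree one in $w$, such that $T_1w=w$, $T_\ell(\alpha,0)=(\alpha,0)$, and
\[
J[T_\ell w]=\big(\ell^{-1}J_1[w],\ \ell^{-1}J_2[w],\ J_3[w]\big).
\]
\end{lem}

\begin{proof}
For $w=(\alpha,\beta)$, set $T_\ell w=(s\alpha,\beta/(\ell s))$, where $s>0$ solves
\[
s^2|\alpha|^2-(\ell s)^{-2}|\beta|^2=|\alpha|^2-|\beta|^2 .
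\]
The left side has positive derivative in $s$, and there is a solution between $1$ and $1/\ell$. So $s$ is unique, smooth, and homogeneous of degree zero in $w$. The stated properties follow from the formulas for $J$.
\end{proof}

Let $\zeta_j$ be a pole of level $n$. Put $d=|\zeta-\zeta_j|$, $\rho_j=2+\Im\zeta_j\in(1,3)$, $\eta=\eta_n$, and
\[
L_n=2^{13n},\qquad h=\frac{2\pi\rho_j}{L_n},\qquad\delta=\delta_n=e^{-2^n/n},\qquad R=\frac{2^n}n .
\]
For $n_0$ large, $\delta$ is admissible in Proposition \ref{model}, and
\begin{equation}\label{scales}
(R+1)h\le\eta/2,\qquad\delta\le h^2 .
\end{equation}
In the tube $\cT_j=\{d\le2\eta\}$ introduce the variables
\[
y_1+iy_2=\frac{\zeta-\zeta_j}h,\qquad y_3=\frac{L_n\varphi}{2\pi},\qquad\ell=\frac\rho{\rho_j}=1+\frac{hy_2}{\rho_j}.
\]
Thus $d=h\vr$, and $(\partial_{x_3},\partial_\rho,\rho^{-1}\partial_\varphi)=h^{-1}(\partial_{y_1},\partial_{y_2},\ell^{-1}\partial_{y_3})$. We define $v=(g,0)$ outside all the tubes, and in $\cT_j$ we set
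\begin{equation}\label{vdef}
v=\begin{cases}
\Big(\dfrac{c_j}{\zeta-\zeta_j}\,e^{\chi(d/\eta)G_j(\zeta)},\ 0\Big),&\eta/2\le d\le2\eta,\\[3mm]
\dfrac{c_j}h\,T_\ell\Psi_\delta(y),&d\le\eta .
\end{cases}
\end{equation}
The second expression is single valued because $L_n$ is an integer. By \eqref{scales} and Proposition \ref{model}(a), both expressions equal $(c_j/(\zeta-\zeta_j),0)$ on their overlap. So $\psi=Uv$ is smooth and nowhere zero in $\cT$.

The current of $\psi$ is divergence free. We have already seen this wherever $v=(v_1,0)$. For $d\le\eta$, use the formula
\[
\dv\sum_kX_ke_k'=\frac1{h\ell}\big(\partial_{y_1}(\ell X_1)+\partial_{y_2}(\ell X_2)+\partial_{y_3}X_3\big).
\]
With Lemma \ref{Tlem}, it shows that $\dv J[\psi]$ is a multiple of $\dv_yJ[\Psi_\delta]=0$.

For $|\kappa|\le1$, define $A$ in $\cT$ by \eqref{Adef}. Then $A$ is smooth in $\cT$, equation \eqref{weyl} holds there, and $A=A^0$ outside the tubes. Let $K_j\subset\cT_j$ be the set where $|y-ke_3|\le2\delta$ for some integer $k$. It consists of $L_n$ pieces, each of volume $\lesssim(\delta h)^3$.

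\begin{lem}\label{cost}
In $\cT_j$, for almost every $x$,
\[
|A-A^0|+|\nabla(A-A^0)|^{1/2}\lesssim\Big(\frac{N_n}d\Big)^{1/2}+\frac1{\delta h}\,1_{K_j}.
\]
\end{lem}

\begin{proof}
For $\eta\le d\le2\eta$ we have $\partial_{\bar\zeta}v_1/v_1=G_j\,\partial_{\bar\zeta}\chi(d/\eta)$. By Lemma \ref{glem}, this is $O(N_n)$ and its gradient is $O(N_n/\eta)$. Since $N_n\eta\le1$, the claim holds in this region.

For $d\le\eta$, insert \eqref{vdef} into \eqref{Aframe} and write $\Psi=\Psi_\delta$. The constant $c_j/h$ cancels. Separating the derivatives that fall on $\Psi$ from the one that falls on $\ell$, we get
\[
A_k=h^{-1}\Gamma_k(\ell,\Psi)\nabla_y\Psi+H_k(\rho,\rho_j,\Psi).
\]
Here $\Gamma_k(\ell,w)$ is a real-linear form, smooth in $(\ell,w)$ and positively homogeneous of degree $-1$ in $w$. The function $H_k$ is smooth and homogeneous of degree $0$ in $w$. Since $T_1$ is the identity, $\Gamma_k(1,\Psi)\nabla_y\Psi=\cA_k[\Psi]$.

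Write $\Gamma_k(\ell,w)-\Gamma_k(1,w)=(\ell-1)\widetilde\Gamma_k(\ell,w)$, where $\widetilde\Gamma_k$ has the same smoothness and homogeneity as $\Gamma_k$. Because $\ell-1=hy_2/\rho_j$,
\[
A_k=h^{-1}\cA_k[\Psi]+\rho_j^{-1}y_2\,\widetilde\Gamma_k(\ell,\Psi)\nabla_y\Psi+H_k(\rho,\rho_j,\Psi).
\]
By Proposition \ref{model}(b) and $|y_2|\le\vr$, the last two terms are $O(1)$. For the same reason, their gradients in $x$ are $O(1+(h\vr)^{-1})=O(1/d)$.

By Proposition \ref{model}(c), on $K_j$ the first term is $O((\delta h)^{-1})$ and its gradient is $O((\delta h)^{-2})$. Off $K_j$ these bounds improve to $O(\delta/h)$ and $O(\delta/h^2)$, which are $O(1)$ by \eqref{scales}. Finally, $A^0$ and the frame $(e'_k)$ have bounded derivatives in $\cT$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Smoothness of the spinor.} In $S_n$, every derivative of $v$ satisfies
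\[
|\partial^\nu v|\le C_\nu e^{-2^n/16}(\delta_n/L_n)^{-C_\nu}.
\]
Away from the inner tubes this follows from Lemma \ref{glem} and Cauchy's estimates. In the inner tubes it follows from the bound on $c_j$, Proposition \ref{model}(a),(d), and the homogeneity of $T_\ell$. Since $\log(L_n/\delta_n)=O(2^n/n)$, all derivatives of $\psi$ tend to zero at $\partial\cT$. Extended by zero, $\psi$ belongs to $C_0^\infty(\R^3;\C^2)$ and has support $\overline\cT$.

\smallskip
\emph{Integrability of the potential.} The function $\omega$ satisfies $\omega(s)\lesssim\omega(t)$ for $s\le t$, and $\omega(2t)\le8\omega(t)$. Hence $\omega(s+t)\lesssim s^3+\omega(t)$. Put $A_j=(A-A^0)1_{\cT_j}$, which belongs to $C_0^\infty(\R^3)$. By Lemma \ref{cost}, for a pole of level $n$,
\begin{align*}
\cN(A_j)&\lesssim N_n^{3/2}\int_{\cT_j}d^{-3/2}\,dx+L_n(\delta h)^3\,\omega\Big(\frac1{\delta h}\Big)\\
&\lesssim N_n^{3/2}\eta_n^{1/2}+L_n\Big(\frac n{2^n}\Big)^{16}=(1+n^{16})\,2^{-3n}.
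\end{align*}
There are $2^{2n}$ poles of level $n$, so $\sum_j\cN(A_j)<\infty$. The tubes are disjoint and lie in a bounded set. Therefore $\sum_jA_j$ converges absolutely in $W^{1,1}(\R^3)$. In particular its distributional gradient has no singular part on $\partial\cT$.

Multiply $A^0$ by a smooth cutoff that equals $1$ near $\overline\cT$ and is supported in $|\zeta|<3/2$, and add $\sum_jA_j$. We obtain a real potential $A^\kappa\in W^{1,1}(\R^3)$, supported in $|x|<4$ and smooth off $\partial\cT$, with $\cN(A^\kappa)<\infty$. The equation $D_{A^\kappa}\psi=\kappa\psi$ holds in $\cT$ by construction, and outside $\overline\cT$ because $\psi=0$ there. So it holds almost everywhere, and as an identity in $L^2$.

\smallskip
\emph{Rescaling.} The potential $A^\kappa$ is affine in $\kappa$. Hence
\[
F=\sup_{|\kappa|\le1}\big(|A^\kappa|+|\nabla A^\kappa|^{1/2}\big)
\]
satisfies $\int\omega(F)<\infty$. Now let $\kappa\in\R$ be arbitrary and let $x_0$ be the centre of $\Omega$. For small $s>0$ put
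\[
A_s(x)=s^{-1}A^{s\kappa}\Big(\frac{x-x_0}s\Big),\qquad\psi_s(x)=\psi\Big(\frac{x-x_0}s\Big).
\]
Both are compactly supported in $\Omega$, and $D_{A_s}\psi_s=\kappa\psi_s$. By dominated convergence,
\[
\cN(A_s)\lesssim\int\frac{F^3}{\log^{16}(e+F/s)}\,dx\longrightarrow0\qquad(s\to0). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lap}]
Let $(\lambda_k)_{k\geq1}$ be a sequence in which every element of $\Lambda$ occurs infinitely often. Choose disjoint balls $\Omega_k$ in a compact subset of $\Omega$. Theorem \ref{main} gives a pair $(A^{(k)},\psi_k)$ supported in $\Omega_k$, with $\kappa=\lambda_k^{1/2}$ and $\cN(A^{(k)})<2^{-k}\gamma$. Since the supports are disjoint, $A=\sum_kA^{(k)}$ converges absolutely in $W^{1,1}$ and $\cN(A)<\gamma$. Moreover $D_A\psi_k=\lambda_k^{1/2}\psi_k$, so $P_A\psi_k=\lambda_k\psi_k$.

The operator in \eqref{worst} has norm at most $1/\varepsilon$, and it maps $\psi_k$ to $(\lambda_k-\lambda\mp i\varepsilon)^{-1}\psi_k$. If $\Lambda$ is dense, $\lambda_k$ comes arbitrarily close to any $\lambda\geq0$, which proves \eqref{worst}. The last assertion follows from the uniform boundedness principle.
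\end{proof}

\section{Proof of Proposition \ref{uniq}}

We use the logarithmic convexity argument of Agmon and Nirenberg \cite{AN}. Let
\[
X=x\cdot\nabla_A,\qquad S=-i\sigma\cdot(x\times\nabla_A).
\]
Write $x=r\vartheta$ with $r=e^t$, and let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\mathbb S^2,d\vartheta)$. The operator $S$ is symmetric on each sphere. Since $(\sigma\cdot x)D_A=-iX+iS$, equation \eqref{weyl} reads
\[
X\psi=S\psi+i\kappa(\sigma\cdot x)\psi .
\]
Put $H(t)=\|\psi\|^2$ and $Q(t)=(\psi,S\psi)$. The matrix $i\kappa\,\sigma\cdot x$ is skew-Hermitian, so $H'=2Q$.

Let $\beta(r)=\operatorname{ess\,sup}_{|x|=r}|B_\tau|$. On an interval where $H>0$, set $N=Q/H$. By Lemma \ref{virial},
\begin{align*}
HN'&\ge2\|(S-N)\psi\|^2+2\Re\big(i\kappa(\sigma\cdot x)\psi,(S-N)\psi\big)-r^2\beta(r)H\\
&\ge-r^2\big(\tfrac12\kappa^2+\beta(r)\big)H .
\end{align*}
Suppose that $H(t_0)>0$, and let $t_1>t_0$ be the first zero of $H$ after $t_0$. It exists because $\psi$ has compact support. By the hypothesis on $\beta$, the function $(\log H)'=2N$ is bounded below on $[t_0,t_1)$. This gives $H(t_1)>0$, a contradiction. Hence $\psi=0$. \qed

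\section{Appendix}

We collect the three identities used above. The first is the observation of Loss and Yau \cite{LY}.

\begin{lem}\label{LYlem}
Let $\psi$ be smooth and nowhere zero on an open set, with $\dv J[\psi]=0$. Then the real field \eqref{Adef} satisfies $D_A\psi=\kappa\psi$.
\end{lem}

\begin{proof}
The four vectors $i\psi,\sigma_1\psi,\sigma_2\psi,\sigma_3\psi$ have length $|\psi|$ and form an orthogonal basis of $\C^2$ for the real product $\Re\langle\cdot,\cdot\rangle$. For any smooth spinor,
\begin{equation}\label{divJ}
\dv J[\psi]=-2\Re\langle i\psi,D\psi\rangle .
\end{equation}
Expanding $D\psi$ in this basis therefore gives $D\psi=-(\sigma\cdot\cA[\psi])\psi$. Expanding $\psi$ itself gives $\psi=|\psi|^{-2}(\sigma\cdot J[\psi])\psi$. The claim follows, since $D_A=D+\sigma\cdot A$.
\end{proof}

\begin{lem}\label{merid}
Let $E$ be meridional, let $a=a(\vr,y_3)$ be real, and let $\Psi$ be given by \eqref{ansatz}. Then
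\[
\dv J[\Psi]=-\dv(E^2+a^2e_3),\qquad
D\Psi=\big(\sigma\cdot\nabla a-i\dv E+\sigma\cdot\curl E\big)\binom01 .
\]
In particular, $\dv(E^2)=0$ wherever $E$ is free of divergence and curl.
\end{lem}

\begin{proof}
From \eqref{ansatz} and \eqref{square},
\[
J[\Psi]=-E^2-a^2e_3+2a\,e_3\times E .
\]
The last term is azimuthal, hence divergence free. The formula for $D\Psi$ follows from $(\sigma\cdot\nabla)(\sigma\cdot E)=\dv E+i\sigma\cdot\curl E$. For the final claim, take $a=0$ and use \eqref{divJ}.
\end{proof}

\begin{lem}\label{virial}
Let $A\in L^2_{loc}\cap W^{1,1}_{loc}$ and $\psi\in C^\infty$. In the notation of Section 3, $Q$ agrees almost everywhere with a locally absolutely continuous function, and
\[
Q'=2\Re(X\psi,S\psi)+\big(\psi,\sigma\cdot(x\times(B\times x))\psi\big),\qquad|x\times(B\times x)|=r^2|B_\tau| .
\]
\end{lem}

\begin{proof}
Suppose first that $A$ is smooth, and let $\pi=-i\nabla_A$. The relations $[\pi_k,\pi_l]=-i(\partial_kA_l-\partial_lA_k)$ give $[X,x\times\pi]=x\times(B\times x)$. Since $A$ is real,
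\[
Q'=(X\psi,S\psi)+(\psi,XS\psi).
\]
Commuting $X$ past $S$ and using the symmetry of $S$ proves the identity.

In general, approximate $A$ by smooth potentials in $L^2_{loc}\cap W^{1,1}_{loc}$. Each term is at most quadratic in $A$ or linear in $\nabla A$, with smooth coefficients. So $Q$ and the right side converge in $L^1_{loc}(dt)$, and the identity passes to the limit.
\end{proof}

\end{document}
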